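\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{maintheorem}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{question}{Question}

\newcommand{\cP}{\mathcal P}
\newcommand{\cU}{\mathcal U}
\newcommand{\cS}{\mathcal S}
\newenvironment{subproof}[1]{\begin{proof}[#1]\renewcommand{\qedsymbol}{$\Diamond$}}{\end{proof}}

\title{Countable graphs are $\frac{2}{2k-1}$-majority $k$-choosable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
From any lists of size $k$, a countable graph can be coloured so that every vertex of finite degree shares its colour with at most a proportion $2/(2k-1)$ of its neighbours, and every vertex of infinite degree has infinitely many neighbours of other colours. This improves Haslegrave's bound $1/(k-1)$. The result extends to correspondence colourings, where $2/(2k-1)$ is the exact threshold for every $k\geq 2$. For lists of size $k\geq 3$, we reach Lov\'asz's optimal proportion $1/k$ in all countable graphs without a ray of vertices of finite degree.
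\end{abstract}

\maketitle

\section{Introduction}

Lov\'asz \cite{Lov} showed that a finite graph can be coloured with $k$ colours so that no vertex shares its colour with more than a proportion $1/k$ of its neighbours. Any colouring with the fewest monochromatic edges will do, and large complete graphs show that $1/k$ is optimal. Compactness carries this over to locally finite graphs, but gives no control at vertices of infinite degree.

\begin{question}
Which proportion can be guaranteed with $k$ colours in all countable graphs?
\end{question}

Let us make this precise. Given a colouring of a countable graph, call an edge \emph{bad} if it is monochromatic and \emph{good} otherwise. For a real number $t\geq 0$, a vertex $v$ of finite degree $d(v)$ is \emph{happy} if it is incident with at most $t\cdot d(v)$ bad edges. A vertex of infinite degree is \emph{happy} if it is incident with infinitely many good edges. A \emph{$t$-majority colouring} is one in which all vertices are happy, and a graph is \emph{$t$-majority $k$-choosable} if it has such a colouring from every system of lists of size $k$.

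For $k=2$, asking for $t=1/2$ is the Unfriendly Partition Conjecture. It was confirmed for graphs with finitely many vertices of infinite degree \cite{AMP}, for rayless graphs \cite{BDGS}, for graphs without a subdivided infinite clique \cite{Ber}, and for countable graphs in which no ray has infinitely many vertices both of finite and of infinite degree \cite{AR}. The results that hold for all countable graphs spend an additional colour instead. Shelah and Milner \cite{SM} obtained $t=1/2$ with three colours. Anholcer, Bosek and Grytczuk \cite{ABG} obtained it from lists of size four, and Haslegrave \cite{Has} from lists of size three. Recently, Ouborny and Pitz \cite{OP} extended Haslegrave's result to graphs of every cardinality.

Haslegrave's theorem is in fact more general, and is stated for the correspondence colourings of Dvo\v r\'ak and Postle \cite{DP}. Write $[k]=\{1,\dots,k\}$. A \emph{$k$-correspondence} on a graph assigns to every edge $uv$ a matching between the colours $[k]$ at $u$ and the colours $[k]$ at $v$. Matched colours \emph{clash}, and an edge is now \emph{bad} if the colours of its ends clash. A graph is \emph{$t$-majority $k$-correspondence colourable} if it has a $t$-majority colouring for every $k$-correspondence. This implies that it is $t$-majority $k$-choosable. Lov\'asz's argument still gives $t=1/k$ for finite graphs, and Haslegrave proved that $t=1/(k-1)$ works for countable graphs. Our main result determines the exact value, which is neither of these.

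\begin{maintheorem}\label{thm_main}
Let $k\geq 2$. All countable graphs are $t$-majority $k$-correspondence colourable if and only if
\[
t\geq \frac{2}{2k-1}.
\]
In particular, every countable graph is $\frac{2}{2k-1}$-majority $k$-choosable.
\end{maintheorem}

Since $2/(2k-1)=1/(k-\frac12)$, vertices of infinite degree cost exactly half a colour. With lists of size three, the proportion $1/2$ can thus be lowered to $2/5$ in every countable graph. For $k\geq3$, no proportion below $1/(k-1)$ seems to have been known even for ordinary colourings.

In the graphs that witness the lower bound, every component of the subgraph induced by the vertices of finite degree is a finite tree. Our second result shows that for three or more colours, list colourings of such graphs lose nothing at all.

\begin{maintheorem}\label{thm_exact}
Let $k\geq 3$, and let $G$ be a countable graph in which no ray consists entirely of vertices of finite degree. Then $G$ is $\frac1k$-majority $k$-choosable.
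\end{maintheorem}

So for list colourings with $k\geq 3$, the answer to our question lies between $1/k$ and $2/(2k-1)$, and any graph that needs more than $1/k$ must contain a ray of vertices of finite degree. We have not been able to close this gap. Nor do we know whether the positive part of Theorem~\ref{thm_main} holds for uncountable graphs when $k\geq3$.

We prove the upper bound of Theorem~\ref{thm_main} in Section~\ref{sec_upper}, the lower bound in Section~\ref{sec_lower}, and Theorem~\ref{thm_exact} in Section~\ref{sec_exact}. Throughout, graphs are simple, $F$ is the set of vertices of finite degree, and $I$ is the set of vertices of infinite degree.

\section{The upper bound}\label{sec_upper}

Fix a countable graph $G$ with a $k$-correspondence, and put $\ell=2k-1$. Enlarging a matching can only create more bad edges, so we assume that all matchings are perfect. We also fix an enumeration $v_1,v_2,\dots$ of $I$.

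A vertex $x\in F$ can use its allowance $2d(x)/\ell$ in two ways. If more than $d(x)/\ell$ of its neighbours clash with the same colour at $x$, it can give up that colour. Alternatively, it can allow for two possible colours at up to $d(x)/\ell$ of its neighbours, and then ignore their actual colours. The idea of reserving two colours for vertices of infinite degree is taken from \cite{ABG}. Our first lemma makes as many vertices of $I$ as possible happy in the first way.

\begin{lemma}\label{lem_drop}
There are a partition $I=K\sqcup W$, a set $D\subseteq F$ and a colouring $h\colon K\to[k]$ such that
\begin{enumerate}[label=(\roman*)]
\item every $x\in D$ has more than $d(x)/\ell$ neighbours $v\in K$ for which $h(v)$ clashes with colour~$1$ at $x$,
\item every $v\in K$ has infinitely many neighbours $x\in D$ for which $h(v)$ clashes with colour~$1$ at $x$,
\item every vertex of $W$ has only finitely many neighbours in $D$, and
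\item every non-empty finite set $T\subseteq W$ has only finitely many common neighbours $x\in F$ with $|T|>d(x)/\ell$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $T_1,T_2,\dots$ enumerate the non-empty finite subsets of $I$. We start with $K=D=\emptyset$ and enlarge these sets step by step. After each step, (i) and (ii) will hold, and every vertex of $I\setminus K$ will have only finitely many neighbours in $D$.

In step $n$, let $X$ be the set of common neighbours $x\in F$ of $T_n$ with $|T_n|>d(x)/\ell$. If $T_n$ meets $K$ or $X$ is finite, we do nothing. Otherwise $X\cap D$ is finite, and we remove it from $X$. For each $x\in X$ there is exactly one colouring of $T_n$ in which all vertices clash with colour $1$ at $x$. Shrink $X$ to an infinite set on which this colouring is always the same, and use it to define $h$ on $T_n$. Next, for every $i\leq n$ such that $N(v_i)\cap X$ is finite, remove $N(v_i)$ from $X$.

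Now add $X$ to $D$, and add to $K$ all vertices with infinitely many neighbours in $X$. These include the vertices of $T_n$. For each other new vertex $v$ of $K$, choose $h(v)$ so that it clashes with colour $1$ at infinitely many neighbours in $X$. This completes step $n$.

The final sets satisfy (i) and (ii). Put $W=I\setminus K$. A vertex $v_i\in W$ acquires finitely many neighbours in $D$ in each step, and none in the steps $n\geq i$. This gives (iii). If $T_n\subseteq W$, then we did nothing in step $n$ although $T_n$ avoided $K$, which gives (iv).
\end{proof}

Each vertex of $W$ will be ignored by all but finitely many of its neighbours in $F$. The next proposition says that a finite influence of this kind is harmless.

\begin{prop}\label{prop_flow}
Let $W\subseteq I$. Suppose every vertex $v$ has a non-empty list $P(v)\subseteq[k]$, where $P(w)=\{1,2\}$ for $w\in W$ and $|P(v)|=1$ for $v\in I\setminus W$. Let $G'$ be a locally finite subgraph of $G$ with vertex set $F\cup W$, and let $p_x(a)$ be an integer for every $x\in F$ and $a\in P(x)$. Given a colouring $g$, define the \emph{load} of $a$ at $x$ as
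\[
\lambda_x(a)=p_x(a)+\big|\{u\in N_{G'}(x)\colon g(u)\text{ clashes with $a$ at $x$}\}\big|.
\]
Then there is a colouring $g$ from the lists $P$ in which every $x\in F$ has a colour of least load in $P(x)$, and every $w\in W$ is incident with infinitely many good edges of $G$.
\end{prop}

\begin{proof}
Let $\Omega=\prod_v P(v)$, a compact metrisable space. The \emph{gain} of recolouring finitely many vertices of $F$ is the resulting decrease in
\[
|\{\text{bad edges of }G'\}|+\sum_{x\in F}p_x(g(x)).
\]
Only finitely many terms change, so the gain is a well-defined integer. Recolouring a single vertex $x$ from $a$ to $b$ has gain $\lambda_x(a)-\lambda_x(b)$.

For a finite set $B\subseteq F$, let $\Omega(B)$ consist of those $g\in\Omega$ for which no recolouring of a single vertex of $F$, and no recolouring within $B$, has positive gain. This set is closed. It is also non-empty: take colourings that are optimal on larger and larger finite subsets of $F$, and pass to an accumulation point.

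Enumerate $W$ as $w_1,w_2,\dots$. We begin with a version of the repair argument of Aharoni, Milner and Prikry \cite{AMP}, in which the repair stays inside a finite set chosen in advance.

\begin{enumerate}[label=$(\arabic*)$]
\item\label{u1} \emph{There are finite sets $\emptyset=B_1\subseteq B_2\subseteq\cdots\subseteq F$ and continuous maps $f_{n,a}\colon\Omega(B_{n+1})\to\Omega(B_n)$, for $a\in\{1,2\}$, such that $f_{n,a}$ gives $w_n$ the colour $a$ and changes no colour outside $B_{n+1}\cup\{w_n\}$.}
\end{enumerate}

\begin{subproof}{Proof of \ref{u1}}
Suppose $B_n$ has been defined, and let $d$ be the degree of $w_n$ in $G'$. Put
\[
C_0=B_n\cup(N_{G'}(w_n)\cap F),\qquad C_{i+1}=C_i\cup(N_{G'}(C_i)\cap F),\qquad B_{n+1}=C_{2d+1}.
\]
Given $g\in\Omega(B_{n+1})$, let $g'$ arise from $g$ by giving $w_n$ the colour $a$. Let $\theta_i$ be the largest gain of a recolouring of $g'$ within $C_i$. A recolouring within $B_{n+1}$ has gain at most $0$ when applied to $g$, and its gain for $g'$ differs from this only on account of the $d$ edges at $w_n$. Hence
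\[
0\leq\theta_0\leq\theta_1\leq\dots\leq\theta_{2d+1}\leq 2d.
\]
So there is a least $i\leq 2d$ with $\theta_i=\theta_{i+1}$. Let $f_{n,a}(g)$ arise from $g'$ by the first recolouring within $C_i$ of gain $\theta_i$, in some fixed order of the colourings of $C_i$. This choice depends on finitely many values of $g$, so $f_{n,a}$ is continuous.

As $\theta_i=\theta_{i+1}$, no recolouring of $f_{n,a}(g)$ within $C_{i+1}\supseteq B_n$ has positive gain. If $x\in F\setminus C_{i+1}$, then $x$ and its neighbours in $G'$ have the same colours as in $g$, so recolouring $x$ has no positive gain either. Thus $f_{n,a}(g)\in\Omega(B_n)$.
\end{subproof}

Let $\cS$ be the set of all sequences $\sigma=(g_1,g_2,\dots)$ such that $g_n\in\Omega(B_n)$ and $g_n\in\{f_{n,1}(g_{n+1}),f_{n,2}(g_{n+1})\}$ for all $n$. (If $W$ is finite, the sequences have length $|W|+1$.) This is a closed subset of $\prod_n\Omega(B_n)$. It is non-empty by compactness, since any finite number of its conditions can be met. Write $g_\sigma=g_1$, and note that $g_\sigma(w_n)=g_n(w_n)$. Since $g_\sigma\in\Omega(\emptyset)$, every $x\in F$ has a colour of least load in $g_\sigma$. It remains to choose $\sigma$ so that the vertices of $W$ are happy.

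For $w=w_n$, define $\varphi_w\colon\cS\to\cS$ as follows. Keep $g_m$ for all $m>n$, and replace $g_n$ by the other one of $f_{n,1}(g_{n+1})$ and $f_{n,2}(g_{n+1})$. Then recompute $g_{n-1},\dots,g_1$ with the same maps as before. This is a continuous involution, hence a homeomorphism. By \ref{u1}, we have:

\begin{enumerate}[label=$(\arabic*)$, resume]
\item\label{u2} \emph{The colourings $g_\sigma$ and $g_{\varphi_w(\sigma)}$ differ in only finitely many vertices. They differ in $w$, and in no other vertex of $W$.}
\end{enumerate}

We now use a minimality argument familiar from topological dynamics. Consider the pairs $(Q,Z)$ where $Q\subseteq W$ and $Z\subseteq\cS$ is a non-empty closed set, such that
\begin{itemize}
\item $Z$ is invariant under $\varphi_w$ for every $w\in W\setminus Q$, and
\item every vertex of $Q$ is happy in $g_\sigma$ for every $\sigma\in Z$.
\end{itemize}
One such pair is $(\emptyset,\cS)$. Put $(Q,Z)\leq(Q',Z')$ if $Q\subseteq Q'$ and $Z\supseteq Z'$. By compactness every chain has an upper bound, so Zorn's lemma yields a maximal pair $(Q,Z)$.

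For $w\in W\setminus Q$, a colour $a\in\{1,2\}$ and a finite set $E$ of vertices, let $Z(w,a,E)$ be the closed set of all $\sigma\in Z$ such that $g_\sigma(u)$ clashes with $a$ at $w$ for every $u\in N(w)\setminus E$.

\begin{enumerate}[label=$(\arabic*)$, resume]
\item\label{u3} \emph{Every set $Z(w,a,E)$ has empty interior in $Z$.}
\end{enumerate}

\begin{subproof}{Proof of \ref{u3}}
Suppose it contains a non-empty open subset $O$ of $Z$. Let $O^*$ be the union of the images of $O$ under all finite compositions of maps $\varphi_u$ with $u\in W\setminus Q$. Then $Z\setminus O^*$ is closed, invariant under these maps, and smaller than $Z$. By maximality it is empty. So by \ref{u2}, for \emph{every} $\sigma\in Z$, all but finitely many neighbours of $w$ clash with $a$ at $w$.

Let $Z'=\{\sigma\in Z\colon g_\sigma(w)\neq a\}$. This set is closed. By \ref{u2} it is non-empty, and invariant under $\varphi_u$ for all $u\in W\setminus(Q\cup\{w\})$. A neighbour that clashes with $a$ at $w$ clashes with no other colour at $w$, so $w$ is happy in $g_\sigma$ for all $\sigma\in Z'$. Hence $(Q\cup\{w\},Z')$ contradicts maximality.
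\end{subproof}

By Baire's theorem, some $\sigma\in Z$ lies in none of the countably many sets $Z(w,a,E)$. Then all vertices of $W\setminus Q$ are happy in $g_\sigma$, and so are those of $Q$.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm_main}]
Take $K,W,D$ and $h$ from Lemma~\ref{lem_drop}. For $x\in F\setminus D$, let $H(x)$ consist of the first $\lfloor d(x)/\ell\rfloor$ neighbours of $x$ in $W$, in the order $v_1,v_2,\dots$, or of all of them if there are fewer. For $x\in D$, put $H(x)=\emptyset$. Let $G'$ be the graph on $F\cup W$ consisting of $G[F]$ and all edges $xw$ of $G$ with $x\in F$ and $w\in W\setminus H(x)$.

We check that $G'$ is locally finite. Let $v_i\in W$. By Lemma~\ref{lem_drop}(iii), it has only finitely many neighbours in $D$. If $x\notin D$ is a neighbour of $v_i$ in $G'$, then the set $T=N(x)\cap W\cap\{v_1,\dots,v_i\}$ has more than $d(x)/\ell$ elements. There are finitely many possibilities for $T$, and by Lemma~\ref{lem_drop}(iv) each of them arises for finitely many $x$.

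Define lists by
\[
P(v)=\begin{cases}\{h(v)\}& \text{if }v\in K,\\ \{1,2\}&\text{if }v\in W,\\ [k]\setminus\{1\}&\text{if }v\in D,\\ [k]&\text{if }v\in F\setminus D.\end{cases}
\]
Let $p_x(a)$ be the number of neighbours $v\in K\cup H(x)$ of $x$ such that some colour in $P(v)$ clashes with $a$ at $x$. Let $g$ be the colouring provided by Proposition~\ref{prop_flow}.

The vertices of $W$ are happy by the choice of $g$. Those of $K$ are happy by Lemma~\ref{lem_drop}(ii), since no vertex of $D$ has colour $1$. Finally, let $x\in F$. The number of bad edges at $x$ is at most $\lambda_x(g(x))$, which is at most the average load of a colour in $P(x)$. If $x\notin D$, then the vertices of $H(x)$ contribute to two loads and all other neighbours to one. So the average is
\[
\frac{d(x)+|H(x)|}{k}\leq\frac{d(x)}{k}\Big(1+\frac1\ell\Big)=\frac{2d(x)}{\ell}.
\]
If $x\in D$, then every neighbour contributes to at most one load, and by Lemma~\ref{lem_drop}(i) more than $d(x)/\ell$ of them contribute to none. So the average is at most
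\[
\frac{d(x)}{k-1}\Big(1-\frac1\ell\Big)=\frac{2d(x)}{\ell}.\qedhere
\]
\end{proof}

The proof shows that only the neighbours of $I$ need the extra allowance: every other vertex $x\in F$ is incident with at most $d(x)/k$ bad edges.

\section{The lower bound}\label{sec_lower}

Now let $0\leq t<2/(2k-1)$. As in the construction of Bosek and Katan \cite{BK} for acyclic digraphs, vertices of finite degree will act as logical gates. The difficulty in an undirected graph is that a gate which reads a vertex of infinite degree may supply it with a good edge. So a vertex that we wish to make unhappy cannot be read, and we must select it by a rule that does not depend on what is hidden in this way.

The following lemma provides such a rule. Its proof combines copies of the two-player strategy for hat guessing; see \cite{BHKL} for such games. Let $\cP$ be the set of non-empty subsets of $[k]$, and order $\cP^r$ by coordinatewise inclusion. A \emph{selector} on an up-closed set $\cU\subseteq\cP^r$ is a map $\kappa\colon\cU\to[r]\times[k]$ such that whenever $\kappa(A_1,\dots,A_r)=(i,a)$, we have $a\in A_i$, and the value of $\kappa$ does not change when $A_i$ is enlarged.

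\begin{lemma}\label{lem_selector}
For $r=2^{k-1}$ there is a selector on all of $\cP^r$.
\end{lemma}

\begin{proof}
The set $\cP^1$ is covered by the $k$ up-closed sets $\{A\colon a\in A\}$, each of which has a constant selector. So it suffices to show that if $\cP^r$ is covered by $n\geq2$ up-closed sets $\cU_1,\dots,\cU_n$ with selectors $\kappa_1,\dots,\kappa_n$, then $\cP^{2r}$ is covered by $n-1$ up-closed sets with selectors. Write the elements of $\cP^{2r}$ as pairs $(A,B)$ with $A,B\in\cP^r$.

For $3\leq j\leq n$, take the set of pairs with $A\in\cU_j$ or $B\in\cU_j$. On this set, apply $\kappa_j$ to $A$ if $A\in\cU_j$, and to $B$ otherwise. This is a selector.

All remaining pairs lie in the up-closed set $(\cU_1\cup\cU_2)^2$. Say that a tuple in $\cU_1\cup\cU_2$ has type $1$ if it lies only in $\cU_1$, type $2$ if it lies only in $\cU_2$, and type $*$ if it lies in both. We select according to the following table.
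\[
\begin{array}{c|ccc}
 & B\text{ of type }1 & B\text{ of type }2 & B\text{ of type }*\\ \hline
A\text{ of type }1 & \kappa_1(A) & \kappa_2(B) & \kappa_2(B)\\
A\text{ of type }2 & \kappa_1(B) & \kappa_2(A) & \kappa_1(B)\\
A\text{ of type }* & \kappa_1(A) & \kappa_2(A) & \kappa_1(A)
\end{array}
\]
Enlarging the selected coordinate either preserves the type of the tuple containing it or turns that type into $*$. In both cases the table prescribes the same selector on the same tuple, and so the value is unchanged.
\end{proof}

Fix $r$ and a selector $\kappa$ on $\cP^r$. Since $t<2/(2k-1)$, we can also fix a positive integer $s$ with
\[
2s>t\big((2k-1)s+1\big).
\]

\subsection*{Gates}
We first describe a graph $G_0$ with a $k$-correspondence in which some vertices are precoloured; this restriction will be removed at the end. The graph contains disjoint sets $Z_1,\dots,Z_{2k-1}$ of size $s$, all precoloured with the same colour $z$. It also contains disjoint \emph{bundles} $V_{j,i}$ of size $js$, for $j\geq1$ and $i\in[r]$. All other vertices come from gates.

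A \emph{gate} is defined recursively as a sequence of $2k-1$ \emph{slots}. Each slot holds a colour, or an earlier gate together with a permutation of $[k]$, or an $s$-element subset of a bundle. At most one slot is of the last kind. To add a \emph{copy} of the gate to $G_0$, we take a new vertex $x$ and give it $s$ neighbours for each slot, as follows.
\begin{itemize}
\item If the $n$th slot holds a colour $e$, we join $x$ to $Z_n$ and let $z$ clash with $e$ at $x$.
\item If a slot holds an earlier gate and a permutation, we add $s$ new copies of that gate, join them to $x$, and use the permutation as the matching on these edges.
\item If a slot holds a subset of a bundle, we join $x$ to this subset and let equal colours clash.
\end{itemize}
We refer to the vertex $x$ itself as the copy. We add one copy of each gate that we define, along with the copies of earlier gates that this requires. Every copy then has at most $(2k-1)s+1$ neighbours, and the copies induce a forest whose components are finite.

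Consider a colouring of $G_0$ that extends the precolouring and in which all copies of gates are happy. A gate has \emph{value} $b$ if all its copies have colour $b$. A slot \emph{votes for} $e$ if, at every copy $x$ of the gate, all $s$ neighbours belonging to this slot clash with $e$ at $x$. By the choice of $s$, no copy can have a colour for which two slots vote. Hence:
\begin{equation}\tag{$\dagger$}\label{eq_force}
\text{if every colour other than $b$ receives two votes, then the gate has value $b$.}
\end{equation}

A \emph{signal} is a gate together with two distinct colours, called its true colour and its false colour. The signal is \emph{true} or \emph{false} if the gate has the corresponding value, and \emph{undecided} otherwise. Given a signal and two distinct colours $e$ and $e'$, we can fill a slot so that it votes for $e$ if the signal is true, and for $e'$ if it is false.

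The next lemma is Huffman's construction of hazard-free circuits \cite{Huf}. An assignment of truth values to some signals is \emph{admissible} if it gives every true signal the value true and every false signal the value false.

\begin{lemma}\label{lem_circuit}
Let $f$ be a Boolean function of finitely many signals. Using finitely many further gates, none of which has a slot holding a subset of a bundle, we can define a signal with the following property in every colouring as above: if $f$ takes the same value on all admissible assignments, then the new signal has this value.
\end{lemma}

\begin{proof}
By \eqref{eq_force}, a gate whose slots hold suitable colours gives a constant signal. We negate a signal by exchanging its two colours. Given three signals, let each fill one slot, voting for $2$ if true and for $1$ if false. Fill the other $2k-4$ slots with the colours $3,\dots,k$, each taken twice. By \eqref{eq_force}, this gate has value $1$ if two of the signals are true, and value $2$ if two of them are false. Taking one of the three to be constant, we obtain a conjunction that is true if both inputs are true and false if either is false. In the same way we obtain a disjunction.

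For every partial assignment all of whose extensions satisfy $f$, form the conjunction of the corresponding signals and negated signals. Take the disjunction of all these conjunctions. If $f$ is true on all admissible assignments, then the values of the decided signals form one of our partial assignments, and its conjunction is true. If $f$ is false on all admissible assignments, then each of our partial assignments contradicts a decided signal, so all the conjunctions are false.
\end{proof}

\subsection*{Runs}
A \emph{query} to a bundle is a triple $(S,b,c)$, where $S$ is an $s$-element subset of the bundle and $b,c$ are distinct colours. A \emph{report} on the bundle assigns a truth value to each query to it. Given a colouring, the report is \emph{honest} if $(S,b,c)$ is true whenever all of $S$ has colour $b$, and false whenever all of $S$ has colour $c$.

From a report on $V_{j,i}$ we estimate the number $n_j(i,a)$ of vertices of colour $a$ in $V_{j,i}$. Let $\tilde n_j(i,a)$ be the largest size of a set $U\subseteq V_{j,i}$ such that $(S,a,c)$ is true for all $s$-element sets $S\subseteq U$ and all $c\neq a$. If the report is honest, then the vertices of colour $a$ form such a set, and no such set contains $s$ vertices of any one other colour. So with $\Delta=ks$, honest reports satisfy
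\begin{equation}\tag{$\ddagger$}\label{eq_honest}
n_j(i,a)\leq\tilde n_j(i,a)\leq n_j(i,a)+\Delta.
\end{equation}

For each $m\geq1$ we now describe an algorithm, called \emph{run $m$}. Its input is an arbitrary report on each bundle $V_{j,i}$ with $j\leq m$. It starts with $N_m(i,a)=0$ for all $(i,a)\in[r]\times[k]$, and does the following for $j=m,m-1,\dots,1$.
\begin{itemize}
\item Let $A_j=(A_{j,1},\dots,A_{j,r})$, where $A_{j,i}=\{a\colon N_j(i,a)\geq j\}$, and let
\[
\gamma_j=\min_{i,a}|N_j(i,a)-j|.
\]
\item If all $A_{j,i}$ are non-empty, the \emph{mode} is $M_j=\kappa(A_j)$. If $M_j=(i,a)$, we call the bundle $V_{j,i}$ \emph{blocked}. If some $A_{j,i}$ is empty, the mode $M_j$ is `none' and no bundle $V_{j,i}$ is blocked.
\item If $V_{j,i}$ is blocked, put $N_{j-1}(i,a)=N_j(i,a)$ for all $a$. Otherwise put
\[
N_{j-1}(i,a)=\max\big\{N_j(i,a),\ \min\{\tilde n_j(i,a),\ \gamma_j-\Delta\}\big\}.
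\]
\end{itemize}
Note that $M_j$ depends only on the reports on the bundles $V_{j',i}$ with $j'>j$. Note also that $N_{j-1}\geq N_j$ in every entry, so that $A_{j-1}\supseteq A_j$ in every coordinate. If $\gamma_j\leq\Delta$, then $N_{j-1}=N_j$.

We implement each run by its own finite set of gates, including a constant one. For $j=m,\dots,1$ and every query $(S,b,c)$ to a bundle $V_{j,i}$, we define a signal called a \emph{probe}, with true colour $c$ and false colour $b$. One slot of the probe holds $S$. For every colour $e\neq c$ it has two further slots, each of which is meant to vote for $e$ or for $c$:
\begin{itemize}
\item both are to vote for $c$ if $M_j=(i,e)$;
\item if $e=b$, the second one is also to vote for $c$ if $V_{j,i}$ is not blocked;
\item in all other cases they are to vote for $e$.
\end{itemize}
Here we regard truth values of the probes already defined in this run as reports on their bundles. Then the intended vote of each slot is a Boolean function of these probes, and we fill the slot with the signal that Lemma~\ref{lem_circuit} provides for this function.

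This completes the construction of $G_0$. A vertex of $V_{j,i}$ is adjacent only to copies of probes of $V_{j,i}$. It has a finite, non-zero number of neighbours in each run $m\geq j$, so its degree is infinite.

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm_main}]
Suppose that $G_0$ has a $t$-majority colouring extending the precolouring. For a fixed run $m$, every admissible assignment to its probes is an input for the algorithm. We call these the \emph{admissible inputs}.

\begin{enumerate}[label=$(\arabic*)$]
\item\label{l1} \emph{Suppose all admissible inputs give the same mode $M_j$. If $M_j=(i,a)$, then all probes of $V_{j,i}$ in this run have value $a$. If $V_{j,i}$ is not blocked, then every admissible input is honest on $V_{j,i}$.}
\end{enumerate}

\begin{subproof}{Proof of \ref{l1}}
Consider the probe for a query $(S,b,c)$ to $V_{j,i}$. By Lemma~\ref{lem_circuit}, its slots vote as intended. If $M_j=(i,a)$, then every colour other than $a$ receives two votes, whether or not $a=c$. So the probe has value $a$ by \eqref{eq_force}.

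If $V_{j,i}$ is not blocked, then the slots other than $S$ give one vote to each of $b$ and $c$, and two votes to every other colour. So the probe has value $c$ if all of $S$ has colour $b$, and value $b$ if all of $S$ has colour $c$.
\end{subproof}

\begin{enumerate}[label=$(\arabic*)$, resume]
\item\label{l2} \emph{For every $j$, the arrays $N_j$ of any two admissible inputs differ by at most $\Delta$ in each entry. If $\gamma_j>\Delta$ for some admissible input, then all admissible inputs give the same mode $M_j$.}
\end{enumerate}

\begin{subproof}{Proof of \ref{l2}}
For each $j$ the first assertion implies the second, because it shows that all admissible inputs then give the same $A_j$. We prove the first by downward induction on $j$, the case $j=m$ being trivial.

If $\gamma_j\leq\Delta$ for all admissible inputs, then $N_{j-1}=N_j$ for all of them. Otherwise they all give the same mode, and by \ref{l1} they are honest on the bundles $V_{j,i}$ that are not blocked. For such a bundle, each of $N_j(i,a)$, $\gamma_j$ and $\tilde n_j(i,a)$ varies by at most $\Delta$ over the admissible inputs, by the induction hypothesis and \eqref{eq_honest}. Taking minima and maxima preserves this bound. The entries of a blocked bundle do not change.
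\end{subproof}

An entry of $N_j$ can increase only if $\gamma_j>\Delta$ and its bundle is not blocked. In that case the report on this bundle is honest, by \ref{l1} and \ref{l2}. Together with \eqref{eq_honest}, this gives:

\begin{enumerate}[label=$(\arabic*)$, resume]
\item\label{l3} \emph{For every admissible input we have $N_j(i,a)\leq\Delta+\sup_{j'}n_{j'}(i,a)$. Moreover, if $\gamma_j>\Delta$ and $V_{j,i}$ is not blocked, then $N_{j-1}(i,a)\geq\min\{n_j(i,a),\gamma_j-\Delta\}$.}
\end{enumerate}

Let $B_i$ be the set of colours $a$ for which the sequence $(n_j(i,a))_{j\geq1}$ is unbounded. The sizes of the bundles tend to infinity, so $B=(B_1,\dots,B_r)$ lies in $\cP^r$. Let $\kappa(B)=(i^*,a^*)$. Since $a^*\in B_{i^*}$, we can choose $J_0$ such that $V_{J_0,i^*}$ contains a vertex $v$ of colour $a^*$, and such that $J_0>\Delta+\sup_j n_j(i,a)$ whenever $a\notin B_i$. By \ref{l3}, we have $A_j\subseteq B$ for all $j\geq J_0$, in every run and for every admissible input.

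Next choose $J_0<J_1<\dots<J_{rk+1}$ such that for all $h\leq rk$, all $i\in[r]$ and all $a\in B_i$, there is some $j$ with
\begin{equation}\tag{$*$}\label{eq_scale}
2J_h+\Delta\leq j\leq J_{h+1}-J_h-\Delta\qquad\text{and}\qquad n_j(i,a)\geq J_h.
\end{equation}

\begin{enumerate}[label=$(\arabic*)$, resume]
\item\label{l4} \emph{In every run $m\geq J_{rk+1}$, every admissible input gives $M_{J_0}=(i^*,a^*)$.}
\end{enumerate}

\begin{subproof}{Proof of \ref{l4}}
The chain $A_{J_{rk+1}}\subseteq\dots\subseteq A_{J_0}$ has $rk+2$ terms, so two consecutive terms $A_{J_{h+1}}$ and $A_{J_h}$ are equal. Call this tuple $A$. For $J_h\leq j\leq J_{h+1}$ we have $A_j=A$, so the mode is constant in this range. Moreover, in this range every entry of $N_j$ is either at least $J_{h+1}$ or less than $J_h$. Hence $\gamma_j\geq J_h+\Delta$ for every $j$ as in \eqref{eq_scale}.

Let $i$ be a coordinate whose bundles are not blocked in this range, and let $a\in B_i$. Taking $j$ as in \eqref{eq_scale}, we obtain from \ref{l3} that
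\[
N_{J_h}(i,a)\geq N_{j-1}(i,a)\geq J_h.
\]
So $A$ and $B$ agree in every coordinate that is not blocked. In particular the mode is not `none', since then $A=B\in\cP^r$. Thus the mode is $\kappa(A)$, and every tuple between $A$ and $B$ arises from $A$ by enlarging the selected coordinate. As $A\subseteq A_{J_0}\subseteq B$, it follows that $\kappa(A_{J_0})=\kappa(A)=\kappa(B)$.
\end{subproof}

By \ref{l1} and \ref{l4}, all neighbours of $v$ in the runs $m\geq J_{rk+1}$ have colour $a^*$, which is the colour of $v$. On the edges at $v$, equal colours clash. So $v$ is incident with only finitely many good edges, a contradiction.

It remains to remove the precolouring. Take a set $Z$ of $k(2k-1)s$ vertices. For every colour $z$ and every $Z'\subseteq Z$ of size $(2k-1)s$, attach a new copy of $G_0$, built for the colour $z$, by identifying $Z_1\cup\dots\cup Z_{2k-1}$ with $Z'$. In any colouring of the resulting countable graph, some $Z'$ is monochromatic. The above argument, which used the happiness of gates and bundle vertices only, then finds an unhappy vertex in the corresponding copy of $G_0$.
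\end{proof}

In this graph, the vertices of finite degree are precisely the copies of gates. So they have bounded degree, and they induce a forest with finite components.

\section{The case of finite components}\label{sec_exact}

We now return to list colourings, where a colour means the same at every vertex. This allows us to determine one colour class in advance and to complete the colouring afterwards. We use the following lemma of Anholcer, Bosek, Grytczuk, Gutowski, Przyby\l o and Zaj\k ac \cite{Mrs}, and include its short proof. We write $d_Y(x)=|N(x)\cap Y|$.

\begin{lemma}\label{lem_kernel}
Let $H$ be a finite graph, and let $\varrho(x)$ be an integer for every vertex $x$. Then there is a set $Y\subseteq V(H)$ such that $x\in Y$ if and only if $d_Y(x)\leq\varrho(x)$.
\end{lemma}

\begin{proof}
Choose $Y$ to minimise $|E(H[Y])|-\sum_{x\in Y}(\varrho(x)+\frac12)$. If the equivalence failed at some $x$, then moving $x$ into or out of $Y$ would decrease this quantity.
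\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_exact}]
By K\H onig's infinity lemma, the components of $G[F]$ are finite. In this proof, a \emph{component} always means a component of $G[F]$. Note that a component has finitely many neighbours, all in $I$.

Let lists $L(v)$ of size $k\geq3$ be given. We may assume that the colours are positive integers. For $v\in I$, let $a(v)<b(v)<c(v)$ be the three smallest colours in $L(v)$.

We define sets $Y_q\subseteq V(G)$ by recursion on the colour $q$. A vertex $v\in I$ belongs to $Y_q$ if $c(v)=q$ and $v$ has infinitely many neighbours in $Y_{a(v)}\cup Y_{b(v)}$. Having defined $Y_q\cap I$, we apply Lemma~\ref{lem_kernel} in each component to the vertices whose list contains $q$, with $\varrho(x)=\lfloor d(x)/k\rfloor-d_{Y_q\cap I}(x)$. This defines $Y_q\cap F$ in such a way that for all $x\in F$,
\[
x\in Y_q\quad\Longleftrightarrow\quad q\in L(x)\ \text{ and }\ d_{Y_q}(x)\leq d(x)/k.
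\]
The sets $Y_q$ may overlap in $F$, but they are disjoint in $I$.

Give every vertex of $Y_q\cap I$ the colour $q$, and let $R$ be the set of the remaining vertices of $I$. Each $v\in R$ will receive one of the colours $a(v)$ and $b(v)$. By the definition of the sets $Y_q$, we then have:

\begin{enumerate}[label=$(\arabic*)$]
\item\label{e1} \emph{A vertex of $R$ with colour $q$ has only finitely many neighbours in $Y_q$.}
\item\label{e2} \emph{Let $C$ be a component all of whose neighbours are coloured, and let $q$ be a colour. Suppose that no vertex of $R$ with colour $q$ has a neighbour in $Y_q\cap C$. Then $C$ can be coloured from its lists so that all its vertices are happy and precisely those in $Y_q$ receive the colour $q$.}
\end{enumerate}

\begin{subproof}{Proof of \ref{e2}}
Give $Y_q\cap C$ the colour $q$. Colour $C\setminus Y_q$ from the lists $L(x)\setminus\{q\}$ so as to minimise the number of bad edges incident with $C$. A vertex of $Y_q\cap C$ is happy, since all its neighbours of colour $q$ lie in $Y_q$.

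Let $x\in C\setminus Y_q$. By minimality, its colour is a least frequent one on $N(x)$ among the colours in $L(x)\setminus\{q\}$. If $q\notin L(x)$, there are $k$ such colours, so $x$ is happy. If $q\in L(x)$, then more than $d(x)/k$ neighbours of $x$ have colour $q$. The other $k-1$ colours of $L(x)$ then occur on fewer than $(k-1)d(x)/k$ neighbours, so again $x$ is happy.
\end{subproof}

We now colour $R$ and some of the components in at most countably many steps, each of which colours finitely many vertices. Every step treats one vertex $v\in I$, and every vertex of $I$ is treated infinitely often. We shall ensure that after the step, either $v$ has infinitely many good edges already, or it has gained a new one.

\medskip
\textbf{Case 1} \textit{$v\notin R$.} Choose $q\in\{a(v),b(v)\}$ such that $v$ has infinitely many neighbours in $Y_q$. The colour of $v$ is $c(v)\neq q$. If infinitely many of these neighbours lie in $I$, then $v$ is happy already. Otherwise the set $X=N(v)\cap F\cap Y_q$ is infinite.

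\medskip
\textbf{Case 2} \textit{$v\in R$.} Give $v$ the colour $a(v)$ if it is still uncoloured, and let $q$ be its colour. By \ref{e1}, $v$ has infinitely many neighbours outside $Y_q$. If infinitely many of them lie in $I\setminus R$, then $v$ is happy already. If infinitely many lie in $R$, we pick an uncoloured one, $u$ say, and give it a colour in $\{a(u),b(u)\}\setminus\{q\}$. Otherwise the set $X=(N(v)\cap F)\setminus Y_q$ is infinite.

\medskip
In either case, suppose we have arrived at an infinite set $X$. Then $X$ meets infinitely many components. So far, only finitely many components and finitely many vertices of $R$ have been coloured. By \ref{e1}, we can therefore choose an uncoloured component $C$ that meets $X$, such that no vertex of $R$ with colour $q$ has a neighbour in $Y_q\cap C$. Give every uncoloured neighbour $u\in R$ of $C$ a colour in $\{a(u),b(u)\}\setminus\{q\}$, and then colour $C$ by \ref{e2}. In Case~1, the vertices of $X\cap C$ receive the colour $q$, which $v$ does not have. In Case~2, they avoid the colour $q$ of $v$. So $v$ has gained a good edge.

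After all steps, every vertex of $I$ is coloured and happy, and so are the vertices of the components coloured along the way. Colour each remaining component so as to minimise the number of bad edges incident with it. Then its vertices are happy too.
\end{proof}

\end{document}
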